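\documentclass[11pt]{article}
\usepackage[margin=1.2in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\DeclareMathOperator{\ex}{ex}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\cost}{cost}

\title{Long Cycles in Cubic Polyhedra:\\ Beyond Three Quarters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A 3-connected cubic graph is \emph{cyclically 4-edge-connected} if each of its 3-edge-cuts consists of the edges at one vertex. Gr\"unbaum and Malkevitch proved in 1976 that every planar graph of this kind on $n$ vertices has a cycle of length at least $\frac34n$. It has remained open whether the constant $\frac34$ is optimal. We show that it is not: for $n\ge 8$, there is always a cycle of length at least $\frac15(4n+6)$. If no face has size four, there is a cycle of length at least $\frac16(5n+6)$ whose deletion leaves only isolated vertices.

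The proof builds the cycle layer by layer and applies local detours and discharging to each layer. It is self-contained and gives a quadratic-time algorithm.
\end{abstract}

\section{Introduction}
Tutte~\cite{Tutte46} refuted in 1946 the conjecture of Tait that all 3-connected cubic planar graphs are Hamiltonian. In fact, these graphs need not have cycles of linear length~\cite{GW}. If non-trivial 3-edge-cuts are excluded, Hamiltonicity still fails~\cite{Tutte60}, but the circumference becomes linear. This raises the problem of determining the \emph{shortness coefficient}
\[
\rho:=\liminf_{|V(G)|\to\infty}\frac{\mathrm{circ}(G)}{|V(G)|}
\]
of the cyclically 4-edge-connected cubic planar graphs $G$.

Gr\"unbaum and Malkevitch~\cite{GM} showed in 1976 that $\frac34\le\rho\le\frac{76}{77}$. The upper bound was lowered to $\frac{359}{366}$ by Lo and Schmidt~\cite{LS} and then to $\frac{37}{38}$ by Lo, Schmidt, Van Cleemput and Zamfirescu~\cite{LSVZ}. On the other side, Zhang~\cite{Zhang} raised the guaranteed cycle length from $\frac34n$ to $\frac34n+1$ (see~\cite{FHMS} for this history). To our knowledge, no constant above $\frac34$ has been proved, even for cyclically 5-edge-connected cubic planar graphs. More is known when the face sizes are restricted. Cubic polyhedra with faces of size at most six are Hamiltonian~\cite{Kardos}, and the same has recently been announced for bipartite ones~\cite{OpenAI}.

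The constant $\frac34$ has a simple origin. Following Kessler and Schmidt~\cite{KS}, call a cycle \emph{isolating} if no two vertices outside it are adjacent. Our graphs have isolating cycles by the theory of Tutte cycles~\cite{Tutte56}. In a cubic graph, each vertex missed by such a cycle has three private neighbors on it. Here, we show that this count does not give the true value of $\rho$.

\begin{theorem}\label{thm:main}
Let $G$ be a cyclically 4-edge-connected cubic planar graph on $n\ge8$ vertices. Any two adjacent edges of $G$ lie on a cycle of length at least $\frac15(4n+6)$.
\end{theorem}

\begin{theorem}\label{thm:five}
If, in addition, $G$ has no face of size four, any two adjacent edges of $G$ lie on an isolating cycle of length at least $\frac16(5n+6)$.
\end{theorem}

\begin{corollary}
We have $\rho\ge\frac45$. The shortness coefficient of the cyclically 5-edge-connected cubic planar graphs is at least $\frac56$.
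\end{corollary}

We do not determine $\rho$, which now lies between $\frac45$ and $\frac{37}{38}$.

Part of our proof resembles the idea behind the Isolation Lemma of Kessler and Schmidt~\cite{KS}. They bound the number of vertices missed by a Tutte cycle by discharging along the cycle. Only the smallest regions next to the cycle lack weight, and where the surroundings cannot pay for these, a detour improves the cycle. Their lemma itself does not help here, as it extends only cycles shorter than $\frac23(n+4)$, which is at most $\frac34n$ for $n\ge32$. We use detours and discharging while the cycle is still being built, and apply them to each layer of the construction (Lemmas~\ref{lem:detour} and~\ref{lem:discharge}). The main difficulty is that a detour restricts the later choices, and we have to show that enough choices always remain.

Two further ingredients come from elsewhere. Removing a boundary path and repairing it after the induction is the classical way to construct Tutte paths~\cite{Tutte56,Thomassen}, and Wigal and Yu~\cite{WY} counted the missed vertices within such an induction. Viewing cycles as 2-colorings of the dual is also classical~\cite{Stein}; Knauer, Rambaud and Ueckerdt~\cite{KRU} used this view for Tutte cycles.

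\section{Preliminaries}
Graphs are finite and, with one stated exception, simple. We write $N[s]$ for the set consisting of a vertex $s$ and its neighbors. A \emph{near-triangulation} is a plane graph whose outer face is bounded by a cycle and whose inner faces are triangles. Its vertices and edges are \emph{outer} if they lie on that cycle, and \emph{inner} otherwise. A triangle is \emph{filled} if some vertex lies inside it. Any other triangle bounds an inner face.

Let $G$ be as in Theorem~\ref{thm:main}. Its dual $T$ is a triangulation on $\frac n2+2$ vertices in which every triangle bounds a face and every vertex has degree at least four. Suppose that $V(T)$ is partitioned into two non-empty color classes, each inducing a connected graph. The edges between the classes form a minimal edge cut, so their duals form a cycle $C$ of $G$. The vertices missed by $C$ correspond to the monochromatic faces of $T$. In particular, $C$ is isolating if no two monochromatic faces share an edge.

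\section{Proof of the Theorems}
Fix $K\in\{5,6\}$. We will give weight two to each inner vertex of $T$ and pay $K$ for each monochromatic face. The value $K=5$ leads to Theorem~\ref{thm:main} and the value $K=6$ to Theorem~\ref{thm:five}.

\subsection{Patches and Sectors}
A \emph{patch} consists of a near-triangulation $D$, an outer vertex $s$ (the \emph{root}), a 2-coloring of the outer vertices, and a set of \emph{marked} inner neighbors of $s$, such that
\begin{enumerate}[label=(P\arabic*),noitemsep]
\item every filled triangle contains $s$, and
\item if $K=6$, every inner vertex outside $N[s]$ has degree at least five.
\end{enumerate}
The color of the root is called $A$, and the other color is called $B$. The \emph{type} of $D$ is the word of colors along the outer cycle, read from $s$ in either direction. The neighbors of $s$, in their order around $s$, form a path $x_0x_1\dots x_k$ such that $sx_0$ and $sx_k$ are outer edges. We call this path the \emph{fan}. Two fan neighbors of a vertex $u$ are \emph{successive} if no fan vertex between them is adjacent to $u$.

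\begin{definition}
Let $W\in\{A,B,AA,BA,BBA\}$. A \emph{$W$-sector} is a patch without filled triangles and with outer cycle $sx_0o_1\dots o_hx_k$, such that $x_0$ and $x_k$ have color $B$, the colors of $o_1,\dots,o_h$ spell $W$, and $s$ is adjacent to no $o_i$. For $W\in\{BA,BBA\}$, we also require that the outer cycle has no chord except possibly $x_0x_k$, and that no inner fan vertex is adjacent to an $o_i$ of color $B$.
\end{definition}

As a sector has no filled triangle, its fan is an induced path and its inner vertices have degree at least four. An $A$- or $B$-sector with $k=1$ consists of two faces and is called \emph{trivial}.

If $K=5$, a sector may carry two more kinds of labels, which record earlier detours. Some marked vertices may be \emph{locked}, and some pairwise non-adjacent unmarked inner fan vertices of degree four may be \emph{guards}. We require the following.
\begin{itemize}
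\item[(L)] Let $u\notin N[s]$ be an inner vertex or an outer vertex of color $B$, and let $x_l$ and $x_r$ with $l<r$ be successive fan neighbors of $u$. If one of $x_{l+1},\dots,x_{r-1}$ is locked, then $x_{l+1}$ or $x_{r-1}$ is unmarked.
\end{itemize}
A locked vertex is \emph{guarded} if it is adjacent to a guard. We will often use the following consequence of the degree of a guard.
\begin{itemize}
\item[(G)] A guard $x_i$ has exactly one neighbor outside $N[s]$, and this neighbor is adjacent to $x_{i-1}$ and $x_{i+1}$.
\end{itemize}

An extension of the outer coloring of a patch $D$ to all vertices is \emph{good} if
\begin{enumerate}[label=(C\arabic*),noitemsep]
\item every inner vertex is joined to an outer vertex by a monochromatic path,
\item no inner face incident to $s$ is monochromatic,
\item if $D$ is a sector, $x_0$ and $x_k$ are joined by a path of color $B$, and
\item all locked vertices and all inner vertices of degree three have color $B$.
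\end{enumerate}
Its \emph{cost} is the number of monochromatic inner faces plus the number of marked vertices of color $A$. The \emph{weight} of an inner vertex $v$ is
\[
w(v):=\begin{cases}
K&\text{if $v$ has degree three, or is locked and not guarded,}\\
K-2&\text{if $v$ is any other marked vertex,}\\
2&\text{otherwise.}
\end{cases}
\]
Let $w(D)$ be the total weight of the inner vertices. The \emph{excess} $\ex(D)$ is the minimum of $K\cdot\cost-w(D)$ over all good colorings, and is infinite if there is none.

Let $\nu=\nu(D)$ be the number of inner fan vertices that are adjacent to an outer vertex of color $A$ other than $s$. Call $D$ \emph{soft} if it has at least two marked vertices, and the first and the last of them on the fan have degree three.

\begin{lemma}[Excess Lemma]\label{lem:excess}
Let $D$ be a patch.
\begin{enumerate}[label=(\alph*),noitemsep]
\item If $D$ has type $ABB$, then $\ex(D)\le0$, and $\ex(D)\le-1$ if $D$ is soft.
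\item If $D$ has type $ABA$, then $\ex(D)\le-2\nu$. Moreover, $\ex(D)\le-3$ if $D$ is soft, and $\ex(D)\le-4$ if the outer vertex of color $A$ other than $s$ has degree at least four.
\item If $D$ has type $ABAA$ and its outer cycle has no chord, then $\ex(D)\le3-2\nu$.
\item If $D$ is an $A$-sector, then $\ex(D)\le-2\nu$, and $\ex(D)\le-2$ if $k\ge2$.
\item If $D$ is an $AA$-sector, then $\ex(D)\le3-2\nu$.
\item If $D$ is a $BA$-sector, then $\ex(D)\le1$, and $\ex(D)\le0$ if $k\ge2$.
\item If $D$ is a $BBA$-sector, then $\ex(D)\le4$.
\item If $D$ is a $B$-sector, then $\ex(D)\le K$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main} from Lemma~\ref{lem:excess}]
The two given edges are dual to edges $sp$ and $pq$ of a face of $T$. Make this face the outer one, color $s$ and $q$ with $A$ and $p$ with $B$, and mark nothing. This is a patch of type $ABA$ and weight $2(\frac n2-1)=n-2$. By~(b), it has a good coloring with $K\cdot\cost\le n-6$. Both color classes are connected by~(C1). The corresponding cycle contains the two edges and misses at most $(n-6)/K$ vertices. Now take $K=5$.
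\end{proof}

Until the end of Section~\ref{sec:proof}, let $D$ be a counterexample to Lemma~\ref{lem:excess} with the fewest edges. Thus (a)--(h) hold for all patches with fewer edges.

\subsection{Cutting a Patch}\label{sec:cut}
The reductions in this subsection follow one pattern. We color some inner fan vertices by hand and cut $D$ along edges into non-monochromatic faces and smaller patches with root $s$, the \emph{parts}. Vertices keep their labels as long as they remain inner. Each part is colored optimally once its outer cycle has been colored. When a sector is cut from a sector, it inherits~(L), because its fan is a subpath of the old fan and every other old fan vertex has at most one neighbor on this subpath.

The resulting coloring of $D$ will always be good. Indeed, a vertex colored $A$ by hand is adjacent to $s$, and it will be neither locked nor of degree three. A vertex colored $B$ by hand will be joined to an outer vertex of color $B$ by an edge or by the paths that (C3) provides in the parts. These paths also give (C3) for $D$, except in $B$-sectors, where (C3) is automatic.

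For a vertex $v$ colored by hand, let its \emph{price} $\pr(v)$ be $K-w(v)=2$ if $v$ is marked and receives color $A$, and $-w(v)\le-2$ otherwise. Then $\ex(D)$ is at most the sum of the prices and of the excesses of the parts, with one correction. We must add $2$ for each guarded locked vertex that is an inner vertex of a part and is no longer guarded there. No other weight increases.

\begin{lemma}\label{lem:issector}
$D$ is a sector.
\end{lemma}
\begin{proof}
Otherwise $D$ is as in (a), (b) or (c). A single triangle satisfies (a) and (b), so $D$ has an inner vertex. Obtain the \emph{core} of $D$ by deleting all vertices that lie inside a triangle other than the outer cycle. Let $p=y_0,y_1,\dots,y_m,y_{m+1}=q$ be the fan of the core, where $p$ has color $B$; we have $m\ge1$. Let $D_i$ be the subgraph of $D$ bounded by $sy_iy_{i+1}$. By (P1), every deleted vertex lies in some $D_i$. Once the core is colored subject to (C2), each $D_i$ has type $ABB$ or $ABA$, and so $\ex(D_i)\le0$. If $D_i$ has type $ABA$ and an inner vertex, then $\nu(D_i)\ge1$ and $\ex(D_i)\le-2$.

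\emph{Cases (b) and (c).} Color $y_m$ with $B$. Deleting the edge $sq$ from the core leaves an $A$-sector or an $AA$-sector $S$, respectively, with fan $y_0\dots y_m$. An inner fan vertex of $D$ that is adjacent to $q$ is $y_m$ or lies inside $D_m$. In case~(c), all neighbors of the outer vertex opposite to $s$ belong to the core. Hence
\[
\nu(D)=1+\nu(S)+\nu(D_m),\qquad
\ex(D)\le-w(y_m)+\ex(S)+\sum_{i=0}^m\ex(D_i).
\]
With (b), (d) and (e) for the parts, this gives (c) and the first claim of (b).

In case~(b), we even get $\ex(D)\le-4$ if $m\ge2$ or $D_m$ has an inner vertex. Otherwise $q$ has degree three, and it only remains to treat soft $D$. Then either $y_1$ is marked and $w(y_1)\ge3$, or $D_0$ is soft and $\ex(D_0)\le-1$. Both give $\ex(D)\le-3$.

\emph{Case (a).} If $D$ has only one inner vertex, color it with $B$. The cost is $1$, the weight is $K$, and $D$ is not soft. So assume that $D$ has more inner vertices. Then none of $y_1,\dots,y_m$ has degree three in $D$.

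Call $q$ \emph{tight} if $y_m$ is marked and $D_m$ has no inner vertex. Define this for $p$ in the same way, using $y_1$ and $D_0$. If $D$ is soft, neither is tight. By symmetry, assume that $q$ is tight only if $p$ is. Color $y_m$ with $A$ and put $\gamma:=\pr(y_m)+\ex(D_m)$. Then $\gamma\le2$, and $\gamma\le0$ unless $q$ is tight.

Let $m=1$. One of $D_0,D_1$ has an inner vertex, so $q$ is not tight and $\ex(D)\le\gamma+\ex(D_0)\le0$. If $D$ is soft, then $y_1$ is unmarked or $D_0$ has an inner vertex, and so $\ex(D)\le-2$.

Let $m\ge2$ and color $y_{m-1}$ with $B$. Deleting $sq$ and $sy_m$ from the core leaves a $BA$-sector $S$ with fan $y_0\dots y_{m-1}$ and $(o_1,o_2)=(q,y_m)$. Thus
\[
\ex(D)\le\gamma-w(y_{m-1})+\ex(S).
\]
If $q$ is not tight, this is at most $0-2+1=-1$. Otherwise $p$ is tight as well, so $y_1$ is marked. The bound is then at most $2-3+1=0$ for $m=2$, and at most $2-2+0=0$ for $m\ge3$. In no case is $D$ a counterexample.
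\end{proof}

\begin{lemma}\label{lem:notB}
$D$ is not a $B$-sector.
\end{lemma}
\begin{proof}
Suppose it is, and put $u:=o_1$. A trivial $B$-sector has excess $K$, so $k\ge2$. For successive fan neighbors $x_l,x_r$ of $u$ with $l<r$, let $R$ be the region bounded by $sx_lux_r$. Its \emph{contribution} is $K$ times the cost arising inside $R$, minus the weight in $D$ of the vertices inside $R$. We use two ways of coloring $R$.
\begin{enumerate}[label=(\roman*)]
\item \emph{If $x_l$ and $x_r$ have different colors, $R$ can be colored with contribution at most $0$.}

This is clear for $r=l+1$. Otherwise, say that $x_r$ has color $A$. Color $x_{r-1}$ with $B$ and delete $sx_r$. This leaves a $BA$-sector with fan $x_l\dots x_{r-1}$. For $r=l+2$, the contribution is at most $-2+1$. For $r\ge l+3$, it is at most $-2+0+2$, since $x_l$ is no guard by~(G), so that only $x_{r-2}$ may need a correction.

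\item \emph{Let $x_l$ and $x_r$ have color $B$, let $r\ge l+2$, and let $c\in\{x_{l+1},x_{r-1}\}$ be unlocked and colored $A$. Then $R$ can be colored with contribution at most $\pr(c)+4$. The bound improves to $\pr(c)+2$ if $c$ is a guard or no vertex inside $R$ is locked.}

Say $c=x_{r-1}$. If $r=l+2$, delete $s$ and take $x_l$ as the new root. With the color names exchanged, this is a patch as in~(c) without marks and with $\nu\ge1$, so its excess is at most $1$. If $r\ge l+3$, color $x_{r-2}$ with $B$ and delete $sx_r$ and $sc$. This leaves a $BBA$-sector with fan $x_l\dots x_{r-2}$ and $(o_1,o_2,o_3)=(u,x_r,c)$. The contribution is at most $\pr(c)-2+4$, plus $2$ if $x_{r-2}$ is a guard and $x_{r-3}$ is a locked vertex inside $R$. As guards are non-adjacent, the claim follows.
\end{enumerate}

\emph{Case 1: $u$ has no inner fan neighbor.} If $x_1$ or $x_{k-1}$ is unmarked, take it as $c$ in~(ii) to get $\ex(D)\le-2+4$. Otherwise no vertex is locked by~(L), and (ii) gives $\ex(D)\le2+2$.

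\emph{Case 2: $u$ has inner fan neighbors, and none of them is locked.} Let $x_0,x_i,x_j$ be the first three fan neighbors of $u$. Give $x_i$ color $A$ and $x_j$ color $B$, and apply (i) twice. If $j=k$, then $\ex(D)\le2$. Otherwise, a $B$-sector $S$ with fan $x_j\dots x_k$ remains. It needs no correction: if $x_j$ is a guard, then $x_{j+1}$ is adjacent to $u$ by~(G) and hence not locked. Thus
\begin{equation}\label{eq:case2}
\ex(D)\le\pr(x_i)-w(x_j)+\ex(S)\le2-2+K.
\end{equation}

\emph{Case 3: $u$ has a locked neighbor $x_i$.} Then $K=5$. Color $x_i$ with $B$. If $x_i$ is not guarded, cut $D$ along $sx_iu$ into two $B$-sectors to get $\ex(D)\le5-5+5$.

Otherwise, say that $x_{i+1}$ is a guard, and color it with $A$. Let $j\ge i+2$ be minimal such that $x_j$ is adjacent to $u$, and give $x_j$ color $B$. The region bounded by $sx_iux_j$ contributes at most $0$. This follows from (ii) if $x_{i+1}$ is not adjacent to $u$; if it is, the region consists of four non-monochromatic faces. The vertex $x_j$ is no guard, as otherwise (G) would give $j=i+2$ and two adjacent guards. Hence no correction is needed. The $B$-sector with fan $x_0\dots x_i$ and the price of $x_i$ add at most $5-3$. If $j<k$, the $B$-sector with fan $x_j\dots x_k$ and the price of $x_j$ add at most $5-2$. So $\ex(D)\le5$.

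In every case (h) holds, a contradiction.
\end{proof}

Hence $D$ is a $W$-sector with $W\ne B$.

\begin{lemma}\label{lem:separated}
No $o_i$ has an inner fan neighbor. If $W=A$, then $k\ge2$. If $W\ne A$, every $o_i$ has at most one fan neighbor.
\end{lemma}
\begin{proof}
A trivial $A$-sector has excess $0$ and satisfies~(d). If $W=AA$ and $x_0o_2$ is an edge, then $D$ consists of the non-monochromatic face $x_0o_1o_2$ and an $A$-sector with the same $\nu$, so (e) follows from~(d). The edge $x_ko_1$ is excluded in the same way. It remains to prove the first claim.

Suppose it fails. By the definition of sectors, and by symmetry if $W=AA$, we may assume that $o_h$ has $t\ge1$ inner fan neighbors. Color them with $B$ and cut $D$ along their edges to $s$ and $o_h$. We obtain $t$ $A$-sectors and one $W$-sector $S$ containing $x_0$, and $\nu(S)=\nu(D)-t$ by planarity. If a guard becomes outer, so do its fan neighbors by~(G), so no correction is needed. Thus $\ex(D)\le\ex(S)-2t$, which implies the respective claim of (d)--(g).
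\end{proof}

In particular, $\nu(D)=0$.

\subsection{Structure of Cells and Detours}
Let $u\notin N[s]$ be an inner vertex with at least two fan neighbors, and let $x_l$ and $x_r$ be the first and the last of them. The \emph{cell} with \emph{apex} $u$ is the subgraph bounded by $sx_lux_r$. The paths $x_lux_r$ of different apexes do not cross, so any two cells are nested or have disjoint interiors. By Lemma~\ref{lem:separated}, each fan edge lies on a face whose third vertex is inner and not in $N[s]$. Hence every fan edge lies in a cell.

The maximal cells $Q_1,\dots,Q_t$, listed from $x_0$ to $x_k$, therefore divide the fan into consecutive subpaths. Let $u_1,\dots,u_t$ be their apexes. We call the $t-1$ fan vertices at which these subpaths meet \emph{joints}. A joint never lies strictly between two fan neighbors of an inner vertex outside $N[s]$. By~(G), no joint is a guard.

A maximal cell is \emph{small} if it contains only one fan edge and its apex has degree four in $D$. Small cells are the ones that will lack weight; by (P2), they exist only for $K=5$. A joint $x$ is \emph{blocked} if some inner vertex $z\notin N[s]$ has $x$ as its only fan neighbor and is adjacent to an $o_i$ of color $B$.

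\begin{lemma}\label{lem:detour}
Every joint between two small cells is marked or blocked.
\end{lemma}
\begin{proof}
Suppose that such a joint $x$ is neither. Let
\[
s,\ x^-,\ y,\ z_1,\dots,z_d,\ y',\ x^+\qquad(d\ge0)
\]
be its neighbors in cyclic order, where $x^-$ and $x^+$ are on the fan and $y$ and $y'$ are the apexes of the two cells. Call $y,z_1,\dots,z_d,y'$ \emph{new}. They are inner by Lemma~\ref{lem:separated}, and they are unmarked. Each $z_i$ has $x$ as its only fan neighbor, since a cell with apex $z_i$ would overlap one of the two maximal cells without being contained in it.

The vertex $y$ is adjacent to $x^-$, to $x$, to the next new vertex, and to a fourth vertex $f$. This $f$ is adjacent to $x^-$ and to that next new vertex. If $d=0$, then $f$ is also the fourth neighbor of $y'$ and so is adjacent to $x^+$. As $x$ is a joint, $f$ is then outer, and Lemma~\ref{lem:separated} gives $W=A$, $x^-=x_0$ and $x^+=x_k$. If $d\ge1$, then $f$ is adjacent to $z_1$. The same holds symmetrically for $y'$. Since $x$ is not blocked, in both cases no new vertex is adjacent to an $o_i$ of color $B$.

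Obtain $D^*$ by contracting $sx$ into the root and merging the two pairs of parallel edges. The fan now takes the detour $x^-yz_1\dots z_dy'x^+$. This path is induced, because a chord would form a filled triangle with $x$ in $D$. The new vertices have no further fan neighbors. So the whole fan of $D^*$ is induced, and $D^*$ has no filled triangle.

If $x^-$ is inner, mark and lock it and make $y$ a guard. Do the same for $x^+$ and $y'$. The guards remain pairwise non-adjacent, as joints are no guards and no guard is created when $d=0$.

We check (L) for $D^*$. Every $o_i$ of color $B$ still has at most one fan neighbor. So let $u\notin N[s]$ be inner, and let $a$ and $a'$, in this order, be successive fan neighbors of $u$ with a locked vertex between them. If neither is new, they are successive fan neighbors of $u$ in $D$. Then no joint lies between them, and nothing between them has changed. Otherwise, assume by symmetry that $a'$ is new. If $a'=y$, then $u=f$ and $a=x^-$, which leaves no vertex between them. Hence $a'\ne y$, and the predecessor of $a'$ is new and thus unmarked. So $D^*$ is a $W$-sector.

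Removing $x$ decreases the weight by $2$. Each of $x^-,x^+$ gains at most $1$, as a guarded locked vertex has weight $3$. Thus $w(D^*)\le w(D)$. In a good coloring of $D^*$, both $x^-$ and $x^+$ have color $B$. Giving $x$ color $A$ therefore yields a good coloring of $D$ of the same cost, and $\ex(D)\le\ex(D^*)$. But $D^*$ has fewer edges and a longer fan than $D$, and $\nu(D^*)\ge0=\nu(D)$. So $D$ is no counterexample.
\end{proof}

\subsection{Discharging Rule}
We now remove one layer. Obtain $D'$ from $D$ by deleting $s$ and the interior of every maximal cell, identifying $x_0$, $x_k$ and all joints to a new root $s'$, and merging the two edges $s'u_i$ for each $i$. Give $s'$ color $B$ and mark exactly $u_1,\dots,u_t$. These occur in this order on the fan of $s'$.

The inner faces of $D'$ correspond to the inner faces of $D$ that lie in no cell. An unmarked inner vertex of $D'$ has at most one fan neighbor in $D$, so it keeps its degree, which is at least four. A triangle of $D'$ that avoids $s'$ is a triangle of $D$ and bounds a face. Thus (P1) and (P2) hold for $D'$.

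For $W=AA$, $BA$ and $BBA$, Lemma~\ref{lem:separated} shows that $D'$ is simple. With the color names exchanged, it is a patch as in (a), (b) and (c), respectively. For $W=A$, the edges $x_0o_1$ and $x_ko_1$ become the only two parallel edges of $D'$ and bound its outer face. We apply the definitions of good colorings, weight and excess to this graph as they stand.

\begin{definition}[Discharging Rule]
The cell $Q_i$ carries the \emph{load} $\lambda_i:=K-2$ if it is small, and $\lambda_i:=K-4$ otherwise. It passes half of its load to each end of its subpath of the fan.
\end{definition}

Let $e:=\frac12(\lambda_1+\lambda_t)$ be the total load passed to $x_0$ and $x_k$. Then $e\le3$, and $e\le2$ unless both $Q_1$ and $Q_t$ are small. Let $b$ be the number of blocked joints.

\begin{lemma}\label{lem:discharge}
$\ex(D)\le\ex(D')+e+b$.
\end{lemma}
\begin{proof}
We use the color names of $D$. Take an optimal good coloring of $D'$ and give all joints color $B$. Each $Q_i$ becomes an $A$- or $B$-sector, according to the color of $u_i$. It inherits (L), and its inner vertices keep their weights, as no joint is a guard. Color it optimally. By (C3) for the cells, $x_0$, $x_k$ and all joints lie in one component of color $B$. Hence the coloring of $D$ satisfies (C1) and (C3). It inherits (C2) and (C4) from the cells.

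Let $\varepsilon_i:=1$ if $u_i$ has the color $B$ of $s'$, and $\varepsilon_i:=0$ otherwise. The mark on $u_i$ adds $\varepsilon_i$ to the cost of $D'$, so
\[
\cost(D)=\cost(D')+\sum_{i}\bigl(\cost(Q_i)-\varepsilon_i\bigr).
\]
Writing $w'$ for the weights in $D'$, we also have
\[
w(D)=w'(D')+\sum_i\bigl(w(Q_i)-w'(u_i)+2\bigr)+\sum_{x\text{ joint}}w(x).
\]
It follows that
\[
\ex(D)\le\ex(D')+\sum_i\bigl(\ex(Q_i)-K\varepsilon_i+w'(u_i)-2\bigr)-\sum_{x\text{ joint}}w(x).
\]
We claim that the $i$th term of the first sum is at most $\lambda_i$. By (d) and (h), $\ex(Q_i)-K\varepsilon_i\le0$. This proves the claim if $Q_i$ is small, and also if $u_i$ does not have degree three in $D'$, since then $w'(u_i)=K-2$. In the remaining case, $Q_i$ is not trivial, because the apex of a trivial cell loses exactly one edge. Moreover, $u_i$ has color $A$ by (C4) for $D'$. Hence $\ex(Q_i)\le-2$ by (d), and the term is at most $K-4$.

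Now apply the discharging rule. If $K=6$, every joint receives load $2$. If $K=5$, a joint receives at most $2$ unless it lies between two small cells, in which case it receives $3$. By Lemma~\ref{lem:detour}, such a joint has weight at least $3$ or is blocked. So the weight of each joint covers its load, except for at most $1$ at each blocked joint.
\end{proof}

\subsection{The Proof}\label{sec:proof}
\begin{proof}[Proof of Lemma~\ref{lem:excess}]
We show with Lemma~\ref{lem:discharge} that $D$ satisfies the claimed bound for each $W$. Let $v$ be the third vertex of the inner face of $D$ at $x_0o_1$. By Lemma~\ref{lem:separated}, its proof and the definition of sectors, $v$ is inner and not on the fan. No neighbor of $o_1$ lies inside a cell, so $v$ is an inner vertex of $D'$ adjacent to $s'$.

\emph{Case $W=AA$.} Here $b=0$, and (a) gives $\ex(D)\le0+3$.

\emph{Case $W\in\{BA,BBA\}$.} The vertex $v$ and the vertices $z$ that witness the blocked joints are pairwise distinct, and all of them are counted by $\nu(D')$. Thus $\nu(D')\ge1+b$. For $W=BBA$, (c) gives
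\[
\ex(D)\le3-2(1+b)+3+b\le4.
\]
For $W=BA$, (b) gives $\ex(D)\le e-2-b\le1$. This is at most $0$ unless $b=0$ and both $Q_1$ and $Q_t$ are small. In that event, $k\ge2$ implies $t\ge2$. Then $D'$ is soft, and (b) gives $\ex(D)\le-3+3=0$.

\emph{Case $W=A$.} Here $b=0$, and we need $\ex(D)\le-2$. Delete from $D'$ the edge that arose from $x_0o_1$. For either color of $v$, this leaves a patch with outer triangle $s'vo_1$, and the removed face is not monochromatic.

If $v$ is unmarked in $D'$, it has degree at least four. Give it the color of $s'$; then (b) yields $\ex(D')\le-4-2$. If $v$ is marked, give it the color of $o_1$; then (a) yields $\ex(D')\le-w'(v)$. Hence, if $v$ is unmarked or has degree three in $D'$, we have $\ex(D)\le-5+3=-2$.

We may therefore assume that $v$ is marked and does not have degree three in $D'$. As $v$ is adjacent to $x_0$, this means that $v=u_1$ and that $Q_1$ is not small. By the same argument at $x_ko_1$, we may assume that $Q_t$ is not small. Then $e=K-4$ and
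\[
\ex(D)\le-(K-2)+(K-4)=-2.
\]
This contradicts the choice of $D$ and proves Lemma~\ref{lem:excess}, and with it Theorem~\ref{thm:main}.
\end{proof}

\subsection{Isolating Cycles}
If $G$ has no face of size four, its dual satisfies (P2) for $K=6$. The proof of Theorem~\ref{thm:main} then gives the length claimed in Theorem~\ref{thm:five}. A small change makes the cycle isolating.

\begin{proof}[Proof of Theorem~\ref{thm:five}]
Let $K=6$, so that there are no locked vertices, guards or small cells. Replace (C4) by the following condition.
\begin{itemize}
\item[(C4$'$)] No two monochromatic inner faces share an edge. Unless $D$ is a $B$-sector, no monochromatic inner face contains an outer edge.
\end{itemize}
We claim that Lemma~\ref{lem:excess} remains true, even if we add to (h) that $\ex(D)\le4$ for $k\ge2$. The theorem then follows from (b) as before. The induction changes in three places.

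First, if $D$ has type $ABB$ and a single inner vertex, color this vertex with $A$. No face is monochromatic, the cost is at most $1$, and the weight is $K$.

Second, we prove the addition to (h). Case~1 of Lemma~\ref{lem:notB} already gives $\ex(D)\le4$, and Case~3 does not occur. In Case~2, we are done if $j=k$. By~\eqref{eq:case2}, we are also done if $S$ is not trivial, or if $x_j$ is marked and so has weight $4$. Otherwise $x_j=x_{k-1}$ is the last inner fan neighbor of $u$ and is unmarked. Applying Case~2 from the other end of the fan then gives $\ex(D)\le-2-2+6$.

Third, (C4) was used in Lemma~\ref{lem:discharge} to obtain $\ex(Q_i)-K\varepsilon_i\le-2$ for a non-trivial cell. By (d) and the addition to (h), this now holds for either color of $u_i$.

It remains to check that (C4$'$) is preserved. In the cuts of Section~\ref{sec:cut}, and in the edge deletion of Case $W=A$ above, at most one part is a $B$-sector, and there is one only if $D$ is a $B$-sector. In all other parts, the monochromatic faces avoid the outer edges. So (C4$'$) holds for the union. In Lemma~\ref{lem:discharge}, a monochromatic outer edge of a cell joins its apex to the fan. It is an inner edge of $D$, and the face on its other side corresponds to a face of $D'$ incident to $s'$. That face is not monochromatic by~(C2). Hence (C4$'$) passes from $D'$ and the cells to $D$.
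\end{proof}

\section{Algorithms}
The proofs translate directly into a recursive procedure.

\begin{theorem}
The cycles of Theorems~\ref{thm:main} and~\ref{thm:five} can be computed in time $O(n^2)$.
\end{theorem}
\begin{proof}
The reduction applied to a patch depends only on its labels, its degrees, its outer cycle, the chords of its fan, and the fan neighbors of each vertex. From these and the embedding, the core, the maximal cells and the blocked joints can be read off in linear time. Each smaller patch is colored once, after its outer colors have been fixed. Any coloring that meets the bound of Lemma~\ref{lem:excess} can replace an optimal one.

The inner faces of the patches produced by one reduction correspond to pairwise disjoint proper subsets of the inner faces of the given patch. Hence there are $O(n)$ recursive calls, and each takes time $O(n)$ apart from its subcalls.
\end{proof}

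\end{document}
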